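\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\ALG}{\mathcal{ALG}_0^*}
\newcommand{\Types}{\mathcal{ALG}_0^*/{\cong}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Classification of Algebraic Fields\\ by Rational Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Miller's theorem that the isomorphism types of
algebraic extensions of $\Q$, in the language with root predicates, form a
space computably homeomorphic to Cantor space. Each bit of our invariant
records whether one rational polynomial has a root in the field. Invariance
is then automatic, and a single equivalence shows both that the invariant
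determines the field and that it computes a copy. We also apply the
construction to the prevalence of relative computable categoricity.
\end{abstract}

\section{Introduction}

An effective classification of a class of countable structures consists of two
programs. One reads a presentation of a structure and writes an isomorphism
invariant, and the other reads the invariant and rebuilds the structure. Miller
developed this point of view in \cite{M19}. His central result,
\cite[Thm.\ 3.3]{M19}, classifies the algebraic extensions of $\Q$ by the points
of Cantor space, provided that a presentation says which polynomials have roots.

The space of these fields has since been used to study definability, by
Eisentr\"ager, Miller, Springer and Westrick \cite{EMSW} and by Dittmann and
Fehm \cite{DF}, who view it as a quotient of the space of subfields of $\Qbar$.
One could also approach the theorem through an effective form of Brouwer's
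characterization of Cantor space, such as \cite[Thm.\ 3.18]{BCR}. That route
requires one to present the quotient effectively, verify the hypotheses, and
then recover a field with its root predicates from a point. We will need none
of this topology.

The closest argument to ours is Miller's own, from which we take the plan of
growing a binary tree of number fields by accepting or refusing one extension
at a time. He uses irreducible polynomials of prime degree over those number
fields, and so he must maintain an embedding into the input field in order to
interpret their coefficients. We ask only about polynomials over $\Q$. The
running embedding and the restriction on degrees then disappear, and all
refusals are stored in one rational polynomial. The verification reduces to
the equivalence (\ref{eq:key}) below and a standard use of K\"onig's Lemma
(familiar from the fact recalled in \cite[Lemma 2.2]{M19}, which we do not
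assume). These changes also remove two gaps in the original argument, described
after the proof.

Sections \ref{sec:background} and \ref{sec:fields} contain the entire proof of
the classification theorem. Section \ref{sec:measure} is an application to the
categoricity questions of \cite[\S6]{M19}.

\section{Known Results on Computable Fields}
\label{sec:background}

We begin with the definitions from \cite{M19}.

\begin{defn}
For $n>1$, the \emph{root predicate} $R_n(c_0,\ldots,c_{n-1})$ holds in a field
when $X^n+c_{n-1}X^{n-1}+\cdots+c_0$ has a root there. The subspace
$\ALG\subseteq 2^\omega$ consists of the atomic diagrams of algebraic extensions
of $\Q$ with domain $\omega$, in the language of fields with all the $R_n$.
The set $\Types$ of isomorphism types carries the quotient topology.
\end{defn}

Two classical effectiveness results will be used: $\Qbar$ has a computable
presentation \cite{R60}, and irreducibility in $\Q[X]$ is decidable
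\cite{K1882}. Fix such a presentation, $\Qbar=\{a_0,a_1,\ldots\}$. A
\emph{number field} will be a subfield of $\Qbar$ given by finitely many
generators.

The remaining algorithms are searches. We find all roots of a monic polynomial
in $\Qbar[X]$ by searching for its factorization into linear factors. We find a
primitive element of a number field $K$ by searching for an element together
with rational polynomials expressing it in terms of the generators and
conversely. A further search gives its minimal polynomial over $\Q$, hence
$[K:\Q]$. Since $a\in K$ exactly when $[K(a):\Q]=[K:\Q]$, we can decide
membership in $K$, and so also whether a given monic polynomial has a root in
$K$.

\section{Algebraic Fields}
\label{sec:fields}

\begin{thm}[Miller]
\label{thm:main}
The space $\Types$ is computably homeomorphic to $2^\omega$, and hence is
compact.
\end{thm}

Explicitly, we must give Turing functionals $\Gamma:\ALG\to 2^\omega$ and
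$\Phi:2^\omega\to\ALG$ which induce mutually inverse maps between $\Types$ and
$2^\omega$. The induced maps are then continuous, by the continuity of Turing
functionals and the definition of the quotient topology.

\begin{proof}
To each $\sigma\in 2^{<\omega}$ we computably attach a number field $K_\sigma$
and a monic $q_\sigma\in\Q[X]$ with no root in $K_\sigma$, starting with the pair
$(\Q,1)$ at the empty string. Call $a\in\Qbar$ \emph{free at $\sigma$} if
\[
a\notin K_\sigma\quad\text{and}\quad q_\sigma\text{ has no root in }K_\sigma(a).
\]
This condition is decidable, and free elements exist. Indeed, the field $N$
generated by $K_\sigma$ and the roots of $q_\sigma$ has only finitely many
subfields, so $\sqrt\ell\notin N$ for some prime $\ell$. Then
$K_\sigma(\sqrt\ell)\cap N=K_\sigma$, so $\sqrt\ell$ is free.

Let $a$ be the first free element in the list $a_0,a_1,\ldots$, let
$p_\sigma\in\Q[X]$ be the minimal polynomial of a primitive element of
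$K_\sigma(a)$ over $\Q$, and put
\[
(K_{\sigma0},q_{\sigma0})=(K_\sigma,\;p_\sigma q_\sigma),\qquad
(K_{\sigma1},q_{\sigma1})=(K_\sigma(a),\;q_\sigma).
\]
Being irreducible of degree greater than $[K_\sigma:\Q]$, the polynomial
$p_\sigma$ has no root in $K_\sigma$. So both pairs are of the required kind.

Along a branch the fields grow and the polynomials $q_\sigma$ gain factors, so an
element which is not free never becomes free. Moreover, the chosen $a$ is free
at neither $\sigma0$ nor $\sigma1$. By induction on $n$,
\begin{equation}
\label{eq:fair}
a_n\text{ is not free at any string of length }n+1.
\end{equation}

Define the \emph{code} $h\in 2^\omega$ of an algebraic extension $F$ of $\Q$
recursively by
\[
h(n)=1\iff p_{h\res n}\text{ has a root in }F.
\]
These polynomials are rational, so isomorphic fields have the same code. Every
$h\in 2^\omega$ is the code of the field $K_h=\bigcup_n K_{h\res n}$. For if
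$h(n)=1$, then $p_{h\res n}$ has a root in $K_{h\res(n+1)}$; and if $h(n)=0$,
then for every $m>n$ it divides $q_{h\res m}$ and so has no root in
$K_{h\res m}$.

Now suppose that $F$ has code $h$ and $K_h\subseteq F\subseteq\Qbar$. For
$\sigma\subset h$, the polynomial $q_\sigma$ has no root in $F$, being a product
of polynomials $p_{h\res m}$ with $h(m)=0$. Thus every element of
$F\setminus K_\sigma$ is free at $\sigma$, and (\ref{eq:fair}) gives
\begin{equation}
\label{eq:key}
a_n\in F\iff a_n\in K_{h\res(n+1)}.
\end{equation}
This shows that $F=K_h$. Applied to $K_h$ itself, it also shows that membership
in $K_h$ is decidable, uniformly in $h$.

Next let $F$ be any field with code $h$. Each $K_{h\res n}$ embeds into $F$,
since it is either $\Q$ or isomorphic to $\Q[X]/(p_{h\res m})$ for some $m$ with
$h(m)=1$. For each $n$ there are only finitely many such embeddings, so by
K\"onig's Lemma there is a compatible sequence of them, which embeds $K_h$ into
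$F$. As $F$ is algebraic, the inverse of this embedding extends to an embedding
of $F$ into $\Qbar$. Its image contains $K_h$ and has code $h$, so it equals
$K_h$ by (\ref{eq:key}). Hence $F\cong K_h$, and taking codes is a bijection from
$\Types$ onto $2^\omega$.

The functional $\Gamma$ computes the code by locating the rational coefficients
of each successive $p_{h\res n}$ in the input field and consulting a root
predicate. The functional $\Phi$, with oracle $h$, uses (\ref{eq:key}) to list
the infinite set $K_h$ without repetition, and transfers the field operations to
$\omega$ along this list. It decides a root predicate by finding all roots of the
polynomial in $\Qbar$ and testing each one with (\ref{eq:key}).
\end{proof}

Both of the features which we removed from Miller's construction cause trouble
in the arXiv text of \cite{M19}. First, the restriction to prime degree makes
every field built there the union of a tower of extensions of prime degree. This
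misses the field generated by a root of $X^4-X-1$, which has no quadratic
subfield because the Galois group of the polynomial is $S_4$.

Second, the running embedding makes the output depend on the presentation.
Suppose that the first polynomial is $X^2-2$ and that, once a root $r$ is
adjoined, the next is $X^2-r$. In $\Q(\sqrt[4]2)$ exactly one of the two square
roots of $2$ is a square, so the second bit depends on which of them the
presentation lists first. In our proof an embedding is needed only to verify the
isomorphism, and neither functional has to compute it.

\section{Measure and Category}
\label{sec:measure}

A structure is \emph{relatively computably categorical} if the atomic diagrams of
any two copies with domain $\omega$ together compute an isomorphism between
them. Theorems 6.1 and 6.4 of \cite{M19} assert that this is typical of algebraic
fields, with and without the root predicates.

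\begin{thm}
\label{thm:cat}
There is a comeager set $\mathcal G\subseteq\Types$ with the following
properties.
\begin{enumerate}
\item Every field with type in $\mathcal G$ is relatively computably categorical
in the language of fields.
\item In the language with root predicates, a single Turing functional computes
an isomorphism between any two copies of any such field.
\item The computable homeomorphism in Theorem \ref{thm:main} can be chosen to
carry $\mathcal G$ onto a set of Lebesgue measure $1$.
\end{enumerate}
\end{thm}

The category assertion does not depend on the homeomorphism. The measure does,
and we choose the homeomorphism to suit the proof. We make no claim about the
particular measures discussed in \cite[\S\S6--7]{M19}, which rest on the
prime-degree construction.

Miller distinguishes conjugate elements by square roots of their rational
translates, using Hilbert irreducibility and estimates on coin flips; see also
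\cite{HKMS} for the technique of tagging conjugates. We keep his square roots,
but use one nonsquare $d$ in the field to make a single test conclusive.

Let $d$ be a prime, $p\in\Z[X]$ monic and irreducible, and $t$ an integer with
$p(t)\neq0$. Let $\varphi_{d,p,t}(x)$ say that $p(x)=0$ and that some polynomial
$s(Y)$ over the field, of degree less than $\deg p$, satisfies
\[
s(x)^2=d(t-x)\qquad\text{and}\qquad p(Y)\mid (Y-x)\bigl(s(Y)^2-(t-Y)\bigr).
\]
This is an existential formula in the language of fields.

\begin{lemma}
\label{lemma:tag}
Let $d$ be a prime.
\begin{enumerate}
\item[(a)] In a field of characteristic $0$ where $d$ is not a square, at most
one element satisfies any given $\varphi_{d,p,t}$.
\item[(b)] Suppose $q\in\Q[X]$ has no root in the number field $K$. Then there is
a number field $L\supsetneq K$ in which $q$ has no root and some primitive
element of $K$ satisfies some $\varphi_{d,p,t}$.
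\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that distinct elements $x$ and $z$ satisfy the formula, with
witnesses $s_x$ and $s_z$. Then $s_x(z)^2=t-z\neq0$ and $s_z(z)^2=d(t-z)$, so $d$
is a square.

For (b), write $K=\Q(x_1)$ with $x_1$ an algebraic integer. Let $p$ be its minimal
polynomial, with roots $x_1,\ldots,x_n$, and let $N$ be the splitting field of
$pq(X^2-d)$. By Schur's elementary theorem \cite{S12}, a nonconstant integer
polynomial has roots modulo infinitely many primes. So we may choose $t\in\Z$ and
a prime $\ell\mid p(t)$ which is unramified in $N$ and does not divide the
discriminant of $p$. Since $\ell\nmid p'(t)$, we may assume $\ell^2\nmid p(t)$,
replacing $t$ by $t+\ell$ if necessary. At a prime of $N$ above $\ell$, one factor
of $p(t)=\prod_i(t-x_i)$ then has valuation $1$ and the rest have valuation $0$.
By conjugation, every factor is singled out by some prime in this way. Hence the
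$t-x_i$ are independent modulo squares in $N$.

Put $u_1=d(t-x_1)$ and $u_i=t-x_i$ for $i>1$, and choose $y_i=\sqrt{u_i}$. As $d$
is a square in $N$, the $u_i$ are also independent modulo squares, so
\[
M=N(y_1,\ldots,y_n)\cong N[Y_1,\ldots,Y_n]/(Y_1^2-u_1,\ldots,Y_n^2-u_n).
\]
The group $H=\operatorname{Gal}(N/K)$ fixes $x_1$, so it permutes the $u_i$ just
as it permutes the $x_i$. Extend its action to $M$ by permuting the $y_i$ in the
same way, and let $L$ be the fixed field. Then $[L:K]=2^n>1$ and $L\cap N=K$, so
$q$ has no root in $L$. The unique $s\in M[Y]$ of degree less than $n$ with
$s(x_i)=y_i$ for all $i$ is fixed by $H$. It therefore lies in $L[Y]$, and it
witnesses $\varphi_{d,p,t}(x_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
Repeat the construction for Theorem \ref{thm:main}, choosing the free element $a$
at $\sigma$ as follows.
\begin{itemize}
\item If $|\sigma|=3k$, take the first free element.
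\item If $|\sigma|=3k+1$, take a free square root of a prime.
\item If $|\sigma|=3k+2$, let $d_\sigma$ be the least prime which is not a square
in $K_\sigma$. Take a free $a$ such that some primitive element of $K_\sigma$
satisfies some $\varphi_{d_\sigma,p,t}$ in $K_\sigma(a)$.
\end{itemize}
The last choice is possible by Lemma \ref{lemma:tag}(b), and each choice can be
made by a search. The proof of Theorem \ref{thm:main} is unchanged, except that
$3n+1$ replaces $n+1$ in (\ref{eq:fair}) and (\ref{eq:key}).

Let $\mathcal G$ consist of the types whose codes $h$ have $h(3k+1)=0$ for some
$k$ and $h(3k+2)=1$ for infinitely many $k$. These codes form a dense $G_\delta$
set of measure $1$. Fix such an $h$. By the first condition, some prime is not a
square in $K_h$. If $d$ is the least one, then $d_\sigma=d$ for all sufficiently
long $\sigma\subset h$. By the second condition, $K_h$ is therefore a union of
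subfields $\Q(x)$ in which $x$ satisfies some $\varphi_{d,p,t}$ in $K_h$.

Given two copies $F$ and $F'$ of $K_h$ and an element $b\in F$, search for $p$ and
$t$, realizations $x\in F$ and $x'\in F'$ of $\varphi_{d,p,t}$, and a polynomial
$r\in\Q[X]$ with $b=r(x)$. The search halts by the previous paragraph, and we
output $r(x')$. By Lemma \ref{lemma:tag}(a), any isomorphism $F\to F'$ sends $x$
to $x'$, and hence $b$ to $r(x')$. So the isomorphism is unique and we have
computed it, using only the field operations and the integer $d$. When the root
predicates are present, $d$ can itself be computed from either diagram, and one
functional serves for all of $\mathcal G$.
\end{proof}

\end{document}
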